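\documentclass[prl,twocolumn]{revtex4}

\usepackage{amsmath}

\begin{document}

\title{\bf Exact Slope Ratios for Multiwelled Tunnelling Systems:\\
Three Wells Give the $-1$:1 Dielectric Law of Cold Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Below 1 K the dielectric constant of a glass first falls and then rises
linearly in $\ln T$. The tunnelling model fixes the ratio of the two slopes
at $-2$:1, whereas about $-1$:1 is usually measured. Jug and Paliienko fitted
the difference with a second family of tunnelling systems having a gapped,
singular spectrum. We obtain both asymptotic slopes exactly for systems with
any number $n$ of wells, keeping the flat bias distribution and the
one-phonon relaxation of the standard model. The ratio follows from a
convex-hull construction and lies between $-2$ and $-2/(n-1)$. Three wells in
a row, with the middle one raised, give exactly $-1$:1, whatever the couplings
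and the frequency. We also prove that no ensemble of independent double wells
with a unimodal bias distribution and bounded phonon couplings can have this
asymptotic ratio.
\end{abstract}

\maketitle

Defects that tunnel between a few potential wells govern the low-energy
physics of many disordered solids, from window glass to the oxides of
superconducting circuits. Usually two wells are kept, on the grounds that
further ones only renormalise the parameters. This Letter shows that a third
well can change a pure number measured in glasses, and computes that number
for any number of wells.

In the standard tunnelling model (TM) \cite{tm,jackle} a glass contains
independent two-level systems (2LS) with bias $\Delta$, tunnelling parameter
$\Delta_0$ and splitting $E=(\Delta^2+\Delta_0^2)^{1/2}$. We set
$k_B=\hbar=1$ and $z=E/2T$. At low frequency $\omega$, the polarisability per
squared dipole jump is the sum of a resonant (RES) and a relaxational (REL)
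part:
\begin{align}
&\chi_{RES}=\frac{\Delta_0^2}{2E^3}\tanh z,\qquad
\chi_{REL}=\frac{\Delta^2}{E^2}\,
\frac{\cosh^{-2}z}{4T(1+\omega^2\tau^2)},\nonumber\\
&\tau^{-1}=A\Delta_0^2E\coth z. \label{2ls}
\end{align}
Let $\delta\epsilon$ be the total relative contribution of the tunnelling
systems to $\epsilon'$. Let $S_-$ and $S_+$ be the limits of
$\delta\epsilon/\ln T$ for $T\to0$ and $T\to\infty$. With the weight
$d\Delta\,d\Delta_0/\Delta_0$, the RES part has a slope $-2S$, and the REL
part adds $3S$ above $T_0=(\omega/A)^{1/3}$. Hence $S_-/S_+=-2$.

Measurements typically give a ratio near $-1$ \cite{macdonald,expts}. Jug and
Paliienko \cite{jp} reproduced the data for multicomponent glasses by adding
``anomalous'' tunnelling systems (ATS) \cite{jug}, with a density of states
$\propto1/E$ above a gap $D_{min}$ and three more fitting parameters. The ATS
term tends to a constant for $T\to0$ and to zero for $T\to\infty$. It
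therefore leaves $S_\pm$ unchanged, and gives $-1$:1 in a finite window when
its weight is adjusted. Later developments \cite{later} keep this structure.
Churkin {\em et al.} \cite{churkin} obtained good fits from an
interaction-induced pseudogap with an adjustable exponent. Zhou \cite{zhou}
argued for $-1$:1 by renormalising a model of interacting blocks with one
phenomenological relaxation time. To our knowledge the ratio has not been
derived from an explicit tunnelling Hamiltonian without adjusting a parameter.

We first show that changing the distributions of $\Delta_0$, of the dipoles or
of the phonon couplings \cite{molina} cannot give this ratio. Let these three
have {\em any} joint distribution, with $A\le A_{max}$. Assume only that, for
each choice of them, the density of $\Delta$ does not increase with
$|\Delta|$. Then, with $T_0^3=\omega/A_{max}$ and for all $T\ge T_1$,
\begin{align}
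\delta\epsilon(T,\omega)&\le\delta\epsilon(T_1,\omega T_1/T)\nonumber\\
&\le\left(1+6T_1^2T/T_0^3\right)\delta\epsilon(T_1,\omega). \label{nogo}
\end{align}

Such a density is a positive superposition of boxes $|\Delta|<w$. For one box,
Eq. (\ref{2ls}) gives
\[
\int_{-w}^{w}\!\chi\,d\Delta=\frac{w}{E_w}\tanh z_w
-\int_{z_0}^{z_w}\!\frac{\Phi(z)\,dz}{\cosh^2z}\sqrt{1-\frac{z_0^2}{z^2}},
\]
where $E_w=(w^2+\Delta_0^2)^{1/2}$, $z_w=E_w/2T$, $z_0=\Delta_0/2T$ and
$\Phi=\omega^2\tau^2/(1+\omega^2\tau^2)$. Since
$\tau^{-1}=2A\Delta_0^2Tz\coth z$, raising $T$ at fixed $\omega/T$ leaves the
function $\Phi(z)$ unchanged and only lowers $z_0$ and $z_w$. The right side
increases with $z_0$. Its derivative in $z_w$ is
$(w/E_w)[1-\Phi(z_w)]\cosh^{-2}z_w\ge0$. This proves the first inequality.

For the second, use $1+\omega^2\tau^2\ge2\omega\tau$ and
$\sinh^2z\ge(z+z^3/6)^2\ge2z^4/3$ to get
\[
\frac{\chi_{REL}}{\chi_{RES}}\le\frac{4AT^3}{\omega}\frac{z^4}{\sinh^2z}
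\le\frac{6AT^3}{\omega}.
\]
Apply this at $(T_1,\omega T_1/T)$, noting that $\chi_{RES}$ does not depend
on frequency. Finally choose $T_1^2=T_0^3/[T\ln(T/T_0)]$ in Eq. (\ref{nogo})
and let $T\to\infty$. Whenever the slopes exist,
\begin{equation}
S_+\le|S_-|/2. \label{half}
\end{equation}
The standard ratio is thus extremal in this whole class. A cutoff on
$\Delta_0$ \cite{kfs} can imitate $-1$:1 only over a limited range.
Refs. \cite{jp,churkin} fall outside the class because their spectra are
depleted at low energy.

More wells offer a different way out. In silicates the modifier ions gather in
pockets and channels \cite{meyer}, which Ref. \cite{jp} proposed as the seat
of multiwelled systems. Consider then an ion with $n$ sites along a channel,
tilted by a random local field. Its dipole is
$X=\sum_jx_j|j\rangle\langle j|$, in units of the total jump $p$, with
$0=x_1<\dots<x_n=1$. Its Hamiltonian is
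\begin{equation}
H=\sum_j{\cal E}_j|j\rangle\langle j|-tK,\qquad
{\cal E}_j=U_j-\Delta x_j. \label{ham}
\end{equation}
The matrix $K$ is real and symmetric, with zero diagonal and $K_{ij}\ge0$, the
ordinary sign for tunnelling. Wells with $K_{ij}>0$ are {\em linked}, and the
links form any connected graph. The offsets $U_j$ are fixed for now, with
spread $U=\max U_j-\min U_j$. As in the TM, the density of systems is
$P\,d\Delta\,dt/t$, with $\Delta$ on the whole line and $0<t\le\Omega$.

Let $E_a$ be the levels of $H$ in increasing order, $E_{ba}=E_b-E_a$, and
$\rho_a$ the Gibbs weights. The one-phonon rates are
\begin{equation}
W_{a\to b}=A\sum_\mu|V^\mu_{ab}|^2\frac{E_{ba}^3}{e^{E_{ba}/T}-1}.
\label{rates}
\end{equation}
The deformation potentials $V^\mu$ are finitely many real matrices, diagonal
in the well basis. We ask only that any two wells differ in at least one of
them; the single choice $V=X$ is allowed. Define
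$(Lf)_a=\sum_bW_{a\to b}(f_a-f_b)$. By detailed balance, $L$ is self-adjoint
and nonnegative for $\langle f,f'\rangle=\sum_a\rho_af_af'_a$. With
$\xi_a=X_{aa}-\langle X\rangle$, linear response gives the $n$-level form of
Eq. (\ref{2ls}):
\begin{align}
&\chi_{RES}=\sum_{a\ne b}|X_{ab}|^2\frac{\rho_a-\rho_b}{E_{ba}},\nonumber\\
&\chi_{REL}=\frac1T\Big\langle\xi,\frac{L^2}{L^2+\omega^2}\,\xi\Big\rangle,
\label{chi}\\
&\delta\epsilon=2S\int_0^\Omega\frac{dt}{t}\,r(t),\qquad
r(t)=\int d\Delta\,\chi,\nonumber
\end{align}
with $S=Pp^2/6\epsilon_0\epsilon_r$. Equations (\ref{ham})--(\ref{chi}) define
the model. All $n$ levels are kept, and no further approximation is made.

To state the result, draw the lower convex hull of the points $(x_j,U_j)$. Its
vertices are the wells that become the lowest as $\Delta$ is varied. We assume
the generic case in which no side contains a third point. For each side $s$,
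let $\ell_s$ be its horizontal length and $m_s$ the least number of links
joining its two end wells. Let
\[
\kappa_s=2\sum_{\rm paths}\frac{\prod K_{ij}}{\prod_kh_k}>0.
\]
Here the sum is over the paths of $m_s$ links, $k$ runs over their
intermediate wells, and $h_k$ is the height of $(x_k,U_k)$ above the line
through $s$. We shall prove that:

1) For $T\to0$, with $\gamma_E$ Euler's constant,
\begin{equation}
\delta\epsilon=2S\sum_s\frac{\ell_s}{m_s}
\ln\frac{e^{1+\gamma_E}\kappa_s\Omega^{m_s}}{\pi T}+o(1). \label{low}
\end{equation}

2) For $T\to\infty$, with $T_0^3=\omega/A$,
\begin{equation}
\delta\epsilon=S\left[\ln\frac{\Omega^2T}{T_0^3}+b_+\right]+o(1),
\label{high}
\end{equation}
where $b_+$ does not depend on $\omega$, $\Omega$ or the $U_j$. This limit
requires $T\gg U,T_0$ and $\Omega^2T\gg T_0^3$, but not $T\gg\Omega$. In the
same limit the loss tangent tends to $\pi S/2$.

The slope ratio is therefore
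\begin{equation}
\frac{S_-}{S_+}=-2\sum_s\frac{\ell_s}{m_s},\qquad
\frac{2}{n-1}\le\frac{|S_-|}{S_+}\le2. \label{ratio}
\end{equation}
The bounds follow from $\sum_s\ell_s=1$ and $1\le m_s\le n-1$, and both are
attained (Table \ref{tab1}). Take three wells in a row, $K_{13}=0$, with the
middle one at any height $h_2>0$ above the chord joining the other two. The
hull has a single side, with $\ell=1$ and $m=2$, so
\begin{equation}
S_-:S_+=-1:1. \label{oneone}
\end{equation}
This holds for all values of $h_2$, $x_2$, $K_{12}$, $K_{23}$, the phonon
couplings and $\omega$. By Eq. (\ref{half}), three is the least number of
wells for which it can happen with a flat bias.

\begin{table}[h]
\begin{tabular}{|l|c|}
\hline
wells & $S_-/S_+$\\
\hline\hline
any number, all linked to each other & $-2$\\
3 in a row, middle one below the chord & $-2$\\
3 in a row, middle one above the chord & $-1$\\
$n$ in a row, inner ones above the chord & $-2/(n-1)$\\
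\hline
3 in a row, random offsets & $-3/2$\\
4 in a row, random offsets & $-11/9$\\
5 in a row, random offsets & $-25/24$\\
\hline
\end{tabular}
\caption{Exact asymptotic slope ratios, from Eqs. (\ref{ratio}) and
(\ref{random}).}
\label{tab1}
\end{table}

The physical reason is simple. A system contributes its full dipole jump to
$\delta\epsilon$ if $t$ exceeds a threshold. For $T\ll h_2$ the ion crosses
the middle well virtually, with amplitude $\sim t^2/h_2$. The threshold is
then $t\propto T^{1/2}$, instead of $t\propto T$ for a 2LS. For $T\gg h_2$ it
crosses in two real hops, each of rate $\sim At^2T$. The threshold is then
$t\propto T^{-1/2}$, as for a 2LS. Only the low-temperature slope is halved.
The competition between virtual and sequential transfer is familiar from
electron transfer through molecular bridges \cite{bridge}. Classical networks
of minima have also been used for the activated loss of glasses \cite{blaber}.

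We now derive Eqs. (\ref{low}) and (\ref{high}), with energies in units of
$T_0$, so that $A=\omega$. The symbols $C$ and $c$ denote positive constants
depending on $x_j$, $K$ and $V^\mu$. Three facts are needed.

The first is a sum rule. With $v=\langle\xi,\xi\rangle$, the static
polarisability is $\chi_{RES}+v/T=\partial\langle X\rangle/\partial\Delta$.
Its integral over $\Delta$ is $x_n-x_1=1$. Hence $0\le r\le1$ and
\begin{equation}
1-r=\int D\,d\Delta,\qquad
D=\frac1T\Big\langle\xi,\frac{\omega^2}{L^2+\omega^2}\,\xi\Big\rangle.
\label{sum}
\end{equation}

The second is a bound for small $t$. Put $J^\mu=[K,V^\mu]$ and
$\phi(z)=z/(e^z-1)$. From $[H,V^\mu]=-tJ^\mu$,
\begin{equation}
\frac{\langle f,Lf\rangle}{\omega}=Tt^2\!\sum_{a<b,\,\mu}\!\rho_a\,
\phi\Big(\frac{E_{ba}}{T}\Big)|J^\mu_{ab}|^2(f_a-f_b)^2. \label{form}
\end{equation}
Let $g=\min_{i\ne j}|{\cal E}_i-{\cal E}_j|$, and let $\sigma$ be the smallest
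level spacing of $H$. Each ${\cal E}_i-{\cal E}_j$ is linear in $\Delta$ with
nonzero slope, and $\sigma\ge g-2t\|K\|$. So the values of $\Delta$ with
$\sigma\le u$ have measure at most $C(u+t)$. It follows that
\[
\int\min(1,t^2/\sigma^2)\,d\Delta\le Ct,\quad
\int\phi(\sigma/T)\,d\Delta\le C(T+t).
\]
Since $[H,X]=-t[K,X]$, we have $|X_{ab}|\le C\min(1,t/\sigma)$ for $a\ne b$.
Also $(\rho_a-\rho_b)/E_{ba}\le1/T$ and
$\chi_{REL}\le\langle\xi,L\xi\rangle/2\omega T$. Therefore, for all $U_j$,
\begin{equation}
r_{RES}\le Ct/T,\qquad r_{REL}\le Ct^2(T+t). \label{small}
\end{equation}

The third concerns the gap $G$ above the ground state and the total width $B$
of the spectrum. The ground state of $-tK-\Delta X$ is nondegenerate on the
compact set $t+|\Delta|=1$. For $t>0$ this is the Perron--Frobenius theorem,
and for $t=0$ the $x_j$ are distinct. By scaling, and after restoring the
offsets,
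\begin{align}
&G\ge c(t+|\Delta|)-U,\qquad B\le C(t+|\Delta|)+U,\nonumber\\
&v\le ne^{-G/T}. \label{gap}
\end{align}

1) {\em Low temperatures.} Here the constants may also depend on the $U_j$ and
on a small fixed $\delta<\Omega$. Let $Q=\int d\Delta\,v/T$, so that
$r_{RES}=1-Q$ and $r_{REL}\le Q$. For $t\ge\delta$ the ground state of $H$ is
never degenerate. With Eq. (\ref{gap}) this gives $G\ge c(t+|\Delta|)$, and so
$\int_\delta^\infty Q\,dt/t\to0$. This holds for every $\delta>0$, so by
Eq. (\ref{small}) the REL part of $\delta\epsilon$ tends to zero.

For $t\le\delta$ we have $G\ge c(1+|\Delta|)$, except in small fixed intervals
around the values $\Delta_s$ where the end wells of a side $s$ cross. There
the two lowest levels are separated from the rest. By degenerate perturbation
theory \cite{pert} they are the eigenvalues of a real matrix
${\rm const}+(\alpha\sigma_z-\eta\sigma_x)/2$, analytic in $\Delta$ and $t$.
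At $t=0$, $\alpha=\ell_s(\Delta-\Delta_s)$. The order $t^k$ of $\eta$ is a sum
over walks of $k$ links between the two wells. Thus $\eta$ is $t^{m_s}$ times
an analytic function, which equals $\kappa_s$ at $\Delta=\Delta_s$, $t=0$.
With $\eta_0=\kappa_st^{m_s}$ and $\zeta=|\alpha|+t$,
\[
\partial_\Delta\alpha=\ell_s+O(\zeta),\quad
\eta=\eta_0[1+O(\zeta)],\quad\partial_\Delta\eta=O(t).
\]
Writing $R=(\alpha^2+\eta_0^2)^{1/2}$, the splitting obeys $G=R[1+O(\zeta)]$
and $\partial_\Delta G=\ell_s\alpha/R+O(\zeta)$. By the Hellmann--Feynman
theorem the dipoles of the two levels differ by $\partial_\Delta G$, so
\begin{align*}
v&=\frac{(\partial_\Delta G)^2}{4\cosh^2(G/2T)}+O(e^{-c/T})\\
&=\frac{\ell_s^2\alpha^2/R^2}{4\cosh^2(R/2T)}
+O(\zeta e^{-cR/T}+e^{-c/T}).
\end{align*}
Integration over $\alpha$ gives
\begin{align}
Q=\sum_s\Big[&\ell_s\,q(\kappa_st^{m_s}/T)\nonumber\\
&+O\big((T+t)e^{-ct^{m_s}/T}+e^{-c/T}\big)\Big]. \label{Q}
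\end{align}
The function $q$ is the value of $Q$ for a 2LS. By the sum rule,
\[
1-q(u)=\frac{u^2}{2}\int_{-\infty}^{\infty}d\alpha\,
\frac{\tanh\frac12\sqrt{\alpha^2+u^2}}{(\alpha^2+u^2)^{3/2}}
\le\frac{\pi u}{4}.
\]
Integrated with $dt/t$ over $T^2<t<\delta$, the error in Eq. (\ref{Q}) is
$O(T\ln\frac1T+\sum_sT^{1/m_s})$. The range $t<T^2$ contributes $O(T)$ to the
integrals of both $r_{RES}$ and $1-q$. Finally, polar coordinates in the
$(\alpha,u)$ plane give, for $Y\to\infty$,
\begin{align*}
\int_0^Y\!(1-q)\frac{du}{u}
&=\frac12\int_0^\pi\!d\varphi\,\sin\varphi\,
\ln\frac{2e^{\gamma_E}Y}{\pi\sin\varphi}+o(1)\\
&=\ln(e^{1+\gamma_E}Y/\pi)+o(1).
\end{align*}
Substitute $u=\kappa_st^{m_s}/T$ for each side, and add $\ln(\Omega/\delta)$
from the range $t>\delta$. The result is Eq. (\ref{low}).

2) {\em High temperatures.} Let $T\ge\max(U,1)$ and $y=tT^{1/2}$. We need a
lower bound on the smallest nonzero eigenvalue $\lambda$ of $L$. Given $f$
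with $\sum_af_a=0$, set $F=\sum_af_a|a\rangle\langle a|$. For $a<b$,
$\rho_a\phi(E_{ba}/T)\ge\rho_b\ge e^{-B/T}/n$. In the Hilbert--Schmidt norm,
Eq. (\ref{form}) then gives
\[
\frac{\langle f,Lf\rangle}{\omega}\ge
\frac{y^2e^{-B/T}}{2n}\sum_\mu\|[F,J^\mu]\|^2.
\]
Suppose $g\ge Mt$, with $M$ a large constant. Each eigenvector is then within
$O(1/M)$ of a well, so $F$ is within $O(\|F\|/M)$ of a matrix $F_0$ that is
diagonal in the wells. Since the graph is connected,
\begin{align*}
\sum_\mu\|[F_0,J^\mu]\|^2
&=\sum_{i,j,\mu}K_{ij}^2(V^\mu_{ii}-V^\mu_{jj})^2(f_i-f_j)^2\\
&\ge c\|F\|^2.
\end{align*}
For $M$ large the same bound holds for $F$, with a smaller $c$. As $\|F\|^2$
is at least the variance of $f$, we obtain $\lambda/\omega\ge cy^2e^{-B/T}$.

Now $D\le(v/T)(\omega/\lambda)^\theta$ for any $0<\theta\le1$. By
Eq. (\ref{gap}) we can fix $\theta$ so small that
$G-\theta B\ge c|\Delta|-2U$. The remaining values of $\Delta$, where $g<Mt$,
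have measure at most $Ct$, and there $D\le1/T$. Hence
\begin{equation}
1-r\le C\left(y^{-2\theta}+t/T\right). \label{large}
\end{equation}

Let $T\to\infty$ at fixed $y$ and fixed $z=\Delta/T\ne0$. Then $H/T\to-zX$ and
the eigenvectors become the wells. Also $L/\omega\to y^2L_z$, where $L_z$
describes classical hopping along the links and does not involve the $U_j$.
Since $TD\le Ce^{-c|z|}$, dominated convergence gives $r\to r_\infty(y)$. The
two tails in $y$ are controlled as follows.

For $y\le1$, Eq. (\ref{small}) gives $r\le Cy$. For $y\ge Y$ and
$t\le\delta T$, Eq. (\ref{large}) bounds $\int(1-r)\,dt/t$ by
$C(Y^{-2\theta}+\delta)$.

For $t\ge\delta T$, hold $\hat t=t/T$ fixed instead of $y$. The limit
$-\hat tK-zX$ of $H/T$ has a simple spectrum for all but finitely many $z$,
because its discriminant is a nonzero polynomial in $z$. Its levels cannot
split into two groups with no transitions between them. If they did, the
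projector on one group would commute with every $V^\mu$, and so be diagonal in
the wells. It would also commute with $K$, and so be trivial. Therefore
$\lambda/\omega$ grows like $T^3$ and $TD\to0$. Since
$TD\le Ce^{-c(\hat t+|z|)}$, we get $\int_{\delta T}^\infty(1-r)\,dt/t\to0$.

Taking $T\to\infty$ first, and then $Y\to\infty$ and $\delta\to0$, we obtain
Eq. (\ref{high}) with
\[
\frac{b_+}{2}=\int_0^1r_\infty\frac{dy}{y}
-\int_1^\infty(1-r_\infty)\frac{dy}{y}.
\]
None of the tail bounds involves $\Omega$, so the convergence is uniform in
$\Omega$ provided $\Omega T^{1/2}\to\infty$.

For the loss, the operator in $\chi_{REL}$ is replaced by
$\omega L/(L^2+\omega^2)$. On each relaxation mode this is at most $L/\omega$
and at most $(\omega/\lambda)^\theta$, so the same tail bounds apply. Each
mode of $L_z$ contributes $\pi/4$ to the $dy/y$ integral, and their total
weight is $\int v\,dz=1$. The plateau is thus $\pi S/2$, which completes the
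derivation.

The offsets need not be prescribed. Take $n$ equally spaced wells in a row,
and let the steps $U_{j+1}-U_j$ be independent with any common continuous
distribution. Every side then has $\ell_s/m_s=1/(n-1)$, so only the number of
sides matters. By a theorem of Sparre Andersen \cite{sa}, the number of sides
of the lower hull of such a walk of $N$ steps is distributed as the number of
cycles in a uniform random permutation of $N$ objects. Its mean is
$\sum_{k=1}^N1/k$. Equation (\ref{small}) and $r\le1$ bound $\delta\epsilon$
by a constant times $1+|\ln T|$, uniformly in the offsets. The slopes may
therefore be averaged, and
\begin{equation}
\frac{S_-}{S_+}=-\frac{2}{n-1}\sum_{k=1}^{n-1}\frac1k, \label{random}
\end{equation}
whatever the distribution of the steps.

Applying these asymptotic laws to a real glass takes three physical
assumptions. The bias must be broadly distributed and must couple to the same
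operator as the probing field. The link amplitudes within one system must
scale together, as they also do in the ATS model \cite{jug}. The offsets must
be small enough for $T\gg U$ to be reached before multiphonon and over-barrier
relaxation set in. The most favourable case is $U\sim T_0$, when a single
crossover separates the two laws. We have not computed the shape of that
crossover, and we have made no fit to measured curves.

A rough comparison is possible with the amplitudes fitted in Ref. \cite{jp} to
the (SiO$_2$)$_{1-x}$(K$_2$O)$_x$ data of Ref. \cite{macdonald}. The amplitude
$A_{2LS}(x)$ measures the low-temperature slope. Suppose the silica network
keeps ordinary 2LS, which supply the fraction
$\nu=(1-x)A_{2LS}(0)/A_{2LS}(x)$ of that slope. Suppose the rest comes from
three-well chains obeying Eq. (\ref{oneone}). Then
\begin{equation}
S_-/S_+=-2/(2-\nu), \label{mix}
\end{equation}
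with no parameter left to adjust. The values in Table \ref{tab2} are close to
$-1$, and $S_+$ grows faster with $x$ than $|S_-|$ does. Both features are
reported in Ref. \cite{jp}.

\begin{table}[h]
\begin{tabular}{|c|cc|ccc|}
\hline
$x$ & $A_{2LS}$ & $A_{ATS}$ & $\nu$ & $S_-/S_+$ &
$(1-\nu)A_{2LS}/A_{ATS}$\\
\hline\hline
0 & 47.2 & -- & 1 & $-2$ & --\\
0.05 & 104.1 & 75.5 & 0.43 & $-1.27$ & 0.78\\
0.08 & 146.5 & 130.0 & 0.30 & $-1.17$ & 0.79\\
0.10 & 158.5 & 160.0 & 0.27 & $-1.15$ & 0.73\\
0.20 & 239.5 & 281.9 & 0.16 & $-1.09$ & 0.72\\
\hline
\end{tabular}
\caption{The amplitudes $A_{2LS}$ and $A_{ATS}$, in units of $10^{-5}$, are
from Table 1 of Ref. \cite{jp}. The ratio $S_-/S_+$ is the prediction of
Eq. (\ref{mix}). The $x=0$ amplitude comes from a separate experiment, so the
comparison is only indicative.}
\label{tab2}
\end{table}

Those fits also required more 2LS as alkali was added, which Ref. \cite{jp}
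attributed to a third population on the surface of fractal clusters. Here a
single added population produces both this excess and the anomalous rise, so
the two should be proportional. The last column of Table \ref{tab2} is indeed
constant to about $\pm5\%$ while $x$ changes by a factor of four.

In summary, we have found the exact asymptotic dielectric slopes of tunnelling
systems with any number of wells. For independent systems with a flat bias,
the $-1$:1 law is impossible with two wells and is realised exactly with
three. It needs no gap, no singular density of states and no fitted weight.
This supports the proposal of Jug and Paliienko that multiwelled systems are
present in the multicomponent glasses, though by a different mechanism. We
have not addressed the magnetic effects that first motivated their model.

The mechanism can be tested by measuring slopes and loss on one sample. On the
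rising branch it predicts a loss plateau $\pi S_+/2$ and a dispersion of
$-S_+$ per unit of $\ln\omega$. For three-well chains the plateau is then
$\pi|S_-|/2$, twice the value that the TM assigns to the same low-temperature
slope. By contrast, ATS with $\omega\tau\ll1$ steepen the rising branch while
adding almost no loss or dispersion. A series of alkali silicates measured at
two or more frequencies would separate the two cases.

\end{document}
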